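\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Spencer numbers beyond Peano arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D10, 03F30, 03D20}
\keywords{Ramsey theory, finite sums, Paris--Harrington theorem}

\begin{abstract}
We give a Paris--Harrington statement about monochromatic sums and differences in $2$-colorings of the integers which is true but unprovable in Peano arithmetic. For sums alone, we show that the $\alpha$-large Folkman--Sanders theorem has primitive recursive bounds below $\alpha=\omega^2$ and has no multiply recursive bound at $\alpha=\omega^2$.
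\end{abstract}
\maketitle

\section{Introduction}

Paris and Harrington \cite{ph} showed that the finite Ramsey theorem becomes unprovable in Peano arithmetic ($\PA$) if the homogeneous set must be at least as large as its least element. Spencer imposed the same condition on the Folkman--Sanders theorem. There one colors integers and looks for a set $H$ such that the set $\sum H$ of its nonempty subset sums is monochromatic. He asked whether the resulting function is primitive recursive. Mohsenipour and Shelah \cite{ms} proved that it is, even when $|H|$ must be at least the $p$th element of $H$.

Their theorem leaves open the question behind Spencer's: does the Paris--Harrington phenomenon occur for additive patterns in colorings of the integers? We show that it does, once we allow subtraction and use a stronger, but still primitive recursive, notion of largeness.

For finite sets $A,B$ write $A<B$ if $\max A<\min B$, and call $A_1,A_2,\dots$ \emph{successive} if $A_1<A_2<\cdots$. We use a standard form of the largeness notions of Ketonen and Solovay \cite{ks}. A nonempty finite set $X$ of positive integers is always \emph{$\omega^0$-large}. It is \emph{$\omega^d\cdot r$-large} if it contains $r$ successive $\omega^d$-large sets. It is \emph{$\omega^{d+1}$-large} if $X\setminus\{\min X\}$ is $\omega^d\cdot\min X$-large. Thus $X$ is $\omega$-large iff $|X|>\min X$. For fixed $d$, the least $N$ such that $[m,N]$ is $\omega^d$-large is a primitive recursive function of $m$.

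Let $\sum_kH$ be the set of all integers
\[
\varepsilon_0a_0+\dots+\varepsilon_ta_t
\qquad(t\geq0,\ \ a_0<\dots<a_t\text{ in }H,\ \ \varepsilon_i=\pm1,\ \ \varepsilon_t=1)
\]
in which the sequence $\varepsilon_0,\dots,\varepsilon_t$ changes sign exactly $k$ times. So $\sum_0H=\sum H$. In general $\sum_kH$ is the Milliken--Taylor system with $k+1$ alternating coefficients.

\begin{definition}\label{def}
Let $\Sp_\alpha(m,k,c)$ be the least $N$ such that for every $c$-coloring of $\Z$ there is $H\subseteq[m,N]$ for which
\begin{itemize}
\item[(i)] $\sum_kH$ is monochromatic,
\item[(ii)] $H$ is $\alpha$-large.
\end{itemize}
\end{definition}

Only the colors of $[-N^2,N^2]$ matter, so this is a finite statement. For a finite $A\subseteq\N$ put $\exp_2(A)=\sum_{i\in A}2^i$. Color each tuple $F_0<\dots<F_k$ of finite sets by the color of $\sum_i(-1)^{k-i}\exp_2(F_i)$. The Milliken--Taylor theorem \cite{milliken,taylor76} then gives an infinite $H$ satisfying (i), and $\Sp_\alpha(m,k,c)$ exists by compactness. Spencer's function is essentially $\Sp_\omega(m,0,c)$. Our main result is the following.

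\begin{theorem}\label{main}
The function $k\mapsto\Sp_{\omega^4}(k,k,2)$ eventually dominates every provably recursive function of $\PA$. Hence the following true statement is unprovable in $\PA$: for every $k$ there is $N$ such that every $2$-coloring of the integers admits an $\omega^4$-large $H\subseteq[k,N]$ with $\sum_kH$ monochromatic.
\end{theorem}

The proof uses only positive members of $\sum_kH$, so one may also color just the positive integers and ignore the other members. In Theorem \ref{equiv} we show that a version with a fixed number of summands is equivalent to the Paris--Harrington principle. For Spencer's own pattern $\sum H$ we find the point at which primitive recursive bounds stop.

\begin{theorem}\label{threshold}
The function $(r,m,c)\mapsto\Sp_{\omega\cdot r}(m,0,c)$ is primitive recursive. The function $(m,c)\mapsto\Sp_{\omega^2}(m,0,c)$ has no multiply recursive upper bound, and $\mathrm{I}\Sigma_2$ does not prove that it is total.
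\end{theorem}

The first assertion is a direct extension of the argument in \cite{ms}. We do not decide whether the totality of $\Sp_{\omega^2}(m,0,c)$ is provable in $\PA$.

The closest earlier lower bounds concern infinite sets. Blass, Hirst and Simpson \cite{bhs} derived $\mathrm{ACA}_0$ from Hindman's theorem, and Carlucci, Ko{\l}odziejczyk, Lepore and Zdanowski \cite{cklz} derived it from some restrictions of that theorem. See \cite{lp} for recent work, and \cite{cd} for a reformulation of Hindman's theorem by strictly alternating sums. Since $\mathrm{ACA}_0$ is conservative over $\PA$, these implications do not give independence from $\PA$. Colorings which count gaps in digit expansions appear in \cite{bhs}, and in \cite{dhll}, where they separate different Milliken--Taylor systems. We build on this idea by evaluating a polynomial over $\F_2$ at the set of places where the digits change sign. This lets us recover a coloring of tuples from a coloring of single integers.

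Let $\PH(m,e,c)$ be the least $N$ such that every $c$-coloring of the $e$-element subsets of $[m,N]$ has an $\omega$-large homogeneous set. We use the following results.

\begin{theorem}[Paris and Harrington, \cite{ph}]\label{phthm}
The function $\PH(j,j,j)$ eventually dominates every provably recursive function of $\PA$. Over $\PA$, the totality of $\PH$ is equivalent to uniform $\Sigma_1$-reflection for $\PA$.
\end{theorem}

The Hardy functions are given by $h_0(x)=x$ and $h_\alpha(x)=h_{\alpha[x]}(x+1)$. Here $(\alpha+1)[x]=\alpha$, and for limit ordinals in Cantor normal form we put $(\gamma+\omega^{\beta+1})[x]=\gamma+\omega^\beta\cdot x$, and $(\gamma+\omega^\beta)[x]=\gamma+\omega^{\beta[x]}$ if $\beta$ is a limit.

\begin{theorem}[see \cite{fw}]\label{hardy}
The provably recursive functions of $\mathrm{I}\Sigma_2$ are the multiply recursive functions. Each is eventually dominated by $h_{\omega^{\omega^d}}$ for some $d\in\N$.
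\end{theorem}

Let $R_e(s,c)$ be the Ramsey number for homogeneous sets of size $s$ in $c$-colorings of $e$-element sets. By Erd\H{o}s and Rado \cite{er}, it is at most an $e$-fold exponential of a polynomial in $e,s,c$. Put $\tow(0)=1$ and $\tow(j+1)=2^{\tow(j)}$. If $\min X=a$, then the definition of largeness gives, in turn:
\begin{itemize}
\item[(L1)] if $X$ is $\omega$-large, then $|X|>a$ and $\max X\geq2a$;
\item[(L2)] if $X$ is $\omega^2$-large, then $|X|>2^{a-1}a$ and $\max X\geq2^a$;
\item[(L3)] if $X$ is $\omega^3$-large, then $\max X\geq\tow(a)$.
\end{itemize}

Every integer has a unique expansion $z=\sum_id_i5^i$ with digits $d_i\in\{-2,\dots,2\}$, and negating $z$ negates its digits. Let $\supp(z)=\{i:d_i\neq0\}$. For $z\neq0$ let $\lambda(z)$ and $\mu(z)$ be the least and greatest elements of $\supp(z)$. Then
\begin{equation}\label{size}
5^{\mu(z)}<2|z|<5^{\mu(z)+1}.
\end{equation}
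In particular, $z\geq5^m$ implies $\mu(z)\geq m$, and $1\leq z\leq b^2$ implies $\mu(z)\leq b$. For positive $x,y$ write $x\prec y$ if $\mu(x)<\lambda(y)$, that is, if $5^{\mu(x)+1}$ divides $y$. Finally, $[X]^n$ denotes the set of $n$-element subsets of $X$.

\section{Signed Spencer Numbers}

For $z=\sum_id_i5^i$, let $D(z)$ be the set of those $i\in\supp(z)$, other than the greatest, for which $d_i$ and the next higher nonzero digit have opposite signs. Put $D(0)=\emptyset$. To a function $\Phi:[\N]^n\to\F_2^r$ we associate the coloring
\[
\mathbf{c}_\Phi:\Z\to\F_2^r,\qquad
\mathbf{c}_\Phi(z)=\sum_{T\in[D(z)]^n}\Phi(T).
\]
Given $x_0\prec\dots\prec x_t$ and $S\subseteq\{0,\dots,t-1\}$, let $x(S)=\sum_{i\leq t}\varepsilon_ix_i$, where $\varepsilon_t=1$ and $\varepsilon_i=-\varepsilon_{i+1}$ for $i\in S$, while $\varepsilon_i=\varepsilon_{i+1}$ for $i\notin S$. This number is positive.

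\begin{lemma}\label{parity}
Let $x_0\prec\dots\prec x_t$, and let $S,P_1,\dots,P_n\subseteq\{0,\dots,t-1\}$ with the $P_j$ pairwise disjoint. Write $P_I=\bigcup_{j\in I}P_j$. Then
\[
\sum_{I\subseteq\{1,\dots,n\}}\mathbf{c}_\Phi\bigl(x(S\triangle P_I)\bigr)
=\sum_{i_1\in P_1,\dots,i_n\in P_n}\Phi\bigl(\{\mu(x_{i_1}),\dots,\mu(x_{i_n})\}\bigr).
\]
\end{lemma}

\begin{proof}
The expansion of $x(S)$ consists of the expansions of the $\varepsilon_ix_i$ placed side by side. Sign changes among the digits of one $\varepsilon_ix_i$ do not depend on $\varepsilon_i$. The membership of $\mu(x_i)$ in $D(x(S))$ depends only on $\varepsilon_i\varepsilon_{i+1}$, and it switches when this product does. So, with $Q_j=\{\mu(x_i):i\in P_j\}$,
\[
D\bigl(x(S\triangle P_I)\bigr)=D\bigl(x(S)\bigr)\,\triangle\,\bigcup_{j\in I}Q_j .
\]
Fix $T\in[\N]^n$ and count the sets $I$ for which this set contains $T$. If $T$ misses some $Q_j$, then $I\mapsto I\triangle\{j\}$ pairs them off, so their number is even. Otherwise $T$ consists of one element from each $Q_j$, and there is exactly one such $I$.
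\end{proof}

\begin{lemma}\label{apart}
Let $G_1<\dots<G_t$ be $\omega^2$-large, with $\min G_1\geq5$. Then there are $x_i\in\sum G_i$ with $x_1\prec\dots\prec x_t$.
\end{lemma}

\begin{proof}
Choose $x_1$ arbitrarily. Given $x_i$, put $b=\max G_i$ and $q=5^{\mu(x_i)+1}$. By (\ref{size}) and (L2),
\[
q<10x_i\leq5b(b+1)\leq2^b(b+1)<|G_{i+1}|.
\]
Any set of $q$ integers has a nonempty subset whose sum is divisible by $q$. Let $x_{i+1}$ be such a sum from $G_{i+1}$.
\end{proof}

Given positive integers $m,e,c$, choose $n$, $p$ and $g=g(m,e,c)$ as follows.
\begin{itemize}
\item[(i)] $n+1$ is a power of $2$, and $2e+1\leq n\leq4e+1$.
\item[(ii)] $p=R_e(n+e,c^{e+1})$.
\item[(iii)] $g\geq\max(p,5^m)$, and $R_e(2b,c^{2^p})\leq\tow(b)$ for all $b\geq g$.
\end{itemize}
By the Erd\H{o}s--Rado bound, we can take $g$ to be primitive recursive and increasing in each variable. By (i), $\binom ni$ is odd for all $0\leq i\leq n$.

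\begin{theorem}\label{reduction}
If $k\geq4e+1$ and $M\geq\max(k,g(m,e,c))$, then
\[
\PH(m,e,c)\leq\Sp_{\omega^4}(M,k,2).
\]
\end{theorem}

\begin{proof}
Let $N=\Sp_{\omega^4}(M,k,2)$. Let $\varphi$ be a $c$-coloring of the $e$-element subsets of $[m,N]$, extended arbitrarily to $[\N]^e$. For $T=\{t_1<\dots<t_n\}$ and $0\leq r\leq e+1$ put
\[
\varphi_r(T)=\varphi(\{t_{r+1},\dots,t_{r+e}\}).
\]
Define $\Phi:[\N]^n\to\F_2$ by
\[
\Phi(T)=1\quad\text{iff}\quad
\varphi_0(T)=\varphi_1(T)=\dots=\varphi_e(T)\neq\varphi_{e+1}(T).
\]
Take an $\omega^4$-large $H\subseteq[M,N]$ such that $\mathbf{c}_\Phi$ is constant on $\sum_kH$. From $H$ we will obtain an $\omega$-large homogeneous set for $\varphi$.

Choose $\omega^3$-large subsets $X_1<X_2<X_3$ of $H$, and let $b=\max X_1$. The set $X_1$ contains $p$ successive $\omega^2$-large sets. By (L3) applied to $X_2$ we have $\min X_3>\tow(b)$, so $X_3$ contains $\tow(b)$ successive $\omega^2$-large sets. Apply Lemma \ref{apart} to all these sets, and call the resulting integers \emph{blocks}. Let $W_0$ be the set of values of $\mu$ at the blocks from $X_1$, and let $Z_0$ be the set of its values at the blocks from $X_3$. Then
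\[
W_0<Z_0,\quad W_0\cup Z_0\subseteq[m,N],\quad \max W_0\leq b,\quad
|W_0|=p,\quad |Z_0|=\tow(b).
\]

We thin out these two sets. Write $V|j$ for the set of the $j$ least elements of $V$. Color each $V\in[Z_0]^e$ by the function
\[
U\mapsto\varphi\bigl(U\cup V|(e-|U|)\bigr)\qquad(U\subseteq W_0,\ |U|\leq e).
\]
There are at most $c^{2^p}$ colors, so (iii) gives a homogeneous set of size $2b$. Remove its $e$ greatest elements to get $Z$. Then $|Z|>b$. Every subset of $Z$ of size at most $e$ can be completed to an $e$-element set by adding removed elements. Hence, for $U\subseteq W_0$ and $V\subseteq Z$ with $|U|+|V|=e$, the color $\varphi(U\cup V)$ depends only on $U$. Call it $\psi(U)$.

Next color $U\in[W_0]^e$ by $(\psi(U|j))_{0\leq j\leq e}$. By (ii) there is a homogeneous set of size $n+e$. Remove its $e$ greatest elements to get $W$, so that $|W|=n$. As before, there are colors $\gamma_0,\dots,\gamma_e$ such that
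\begin{equation}\label{types}
\varphi(T)=\gamma_{|T\cap W|}\qquad\text{for all }T\in[W\cup Z]^e.
\end{equation}
The set $W\cup Z$ is $\omega$-large, because $|Z|>b\geq\min W$. It remains to show that $\gamma_0=\dots=\gamma_e$.

Suppose not. Put $\gamma_i=\gamma_0$ for $i<0$ and $\gamma_i=\gamma_e$ for $i>e$. Let $j^*$ be the greatest $j$ with $\gamma_j\neq\gamma_{j-1}$, so that $1\leq j^*\leq e$. If $T\in[W\cup Z]^n$ and $|T\cap W|=i$, then $\varphi_r(T)=\gamma_{i-r}$ by (\ref{types}). Therefore $\Phi(T)=1$ iff
\[
\gamma_i=\gamma_{i-1}=\dots=\gamma_{i-e}\neq\gamma_{i-e-1}.
\]
This holds for $i=e+j^*$. Conversely, if it holds, then $1\leq i-e\leq j^*$. The case $i-e<j^*$ is impossible, since then $\gamma_{j^*}$ and $\gamma_{j^*-1}$ would both occur among $\gamma_i,\dots,\gamma_{i-e}$. So for $T\in[W\cup Z]^n$,
\begin{equation}\label{onelevel}
\Phi(T)=1\quad\text{iff}\quad|T\cap W|=e+j^*.
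\end{equation}

We have $|Z|>b\geq k\geq n$. Choose blocks $x_0\prec\dots\prec x_{n+k}$, the first $n$ corresponding to the elements of $W$ and the others to elements of $Z$. Set
\[
S=\{n,\dots,n+k-1\},\qquad P_j=\{j-1,\ n+j-1\}\quad(1\leq j\leq n).
\]
The set $S$ contains exactly one element of each $P_j$, so $|S\triangle P_I|=k$ for every $I$. The blocks are sums of successive subsets of $H$. Hence all the numbers $x(S\triangle P_I)$ belong to $\sum_kH$ and have the same color. The sum of these $2^n$ colors is therefore $0$ in $\F_2$. On the other hand, by Lemma \ref{parity} and (\ref{onelevel}), this sum is the parity of the number of ways to pick one element from each $P_j$ so that the smaller element is picked exactly $e+j^*$ times. That number is $\binom{n}{e+j^*}$, which is odd. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be provably recursive in $\PA$. We may assume that $f$ is increasing. The function $s(j)=g(j,j,j)+4j+1$ is primitive recursive and strictly increasing, so $j\mapsto f(s(j+1))$ is provably recursive. Let $j$ be large and $s(j)\leq k<s(j+1)$. Theorems \ref{reduction} and \ref{phthm} give
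\[
\Sp_{\omega^4}(k,k,2)\geq\PH(j,j,j)>f(s(j+1))\geq f(k).
\]
If $\PA$ proved the statement in the theorem, then $\Sp_{\omega^4}(k,k,2)$ would itself be provably recursive, which is impossible.
\end{proof}

We now fix the number of summands. Let $\Sg(m,n,c)$ be the least $N$ such that every $c$-coloring of $\Z$ admits an $\omega^3$-large $H\subseteq[m,N]$ on which the color of
\[
\varepsilon_1a_1+\dots+\varepsilon_na_n\qquad(a_1<\dots<a_n\text{ in }H,\ \ \varepsilon_i=\pm1)
\]
depends only on $(\varepsilon_1,\dots,\varepsilon_n)$.

\begin{theorem}\label{equiv}
For all positive integers $m,e,r$ we have
\[
\PH(m,e,2^r)\leq\Sg(5^m,2e+2,2^r).
\]
Over $\PA$, the totality of $\Sg$ is equivalent to the totality of $\PH$.
\end{theorem}

\begin{proof}
Let $N$ be the right-hand side, let $\varphi:[\N]^e\to\F_2^r$, and take $H\subseteq[5^m,N]$ as above for the coloring $\mathbf{c}_\varphi$. Choose $\omega^2$-large subsets $G_1<\dots<G_5$ of $H$. Put $b=\max G_1$ and $y_0=b-\min G_1$, so that $5^m\leq y_0\leq b$.

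The sets $G_2,\dots,G_5$ together contain $4(b+1)$ successive $\omega$-large sets. Unite these in fours to get $B_1<\dots<B_{b+1}$, and let $B_0=G_1$. Suppose $y_{i-1}$ is a positive difference of two elements of $B_{i-1}$. By (L1) and (\ref{size}),
\[
|B_i|>15\max B_{i-1}>5^{\mu(y_{i-1})+1}.
\]
By the pigeonhole principle, some positive difference $y_i$ of two elements of $B_i$ satisfies $y_{i-1}\prec y_i$.

The set $Y=\{\mu(y_0),\dots,\mu(y_b)\}\subseteq[m,N]$ is $\omega$-large. Given $i_1<\dots<i_e\leq b$, apply Lemma \ref{parity} to $y_{i_1}\prec\dots\prec y_{i_e}\prec y_{b+1}$, with the $P_j$ singletons. We get
\[
\varphi\bigl(\{\mu(y_{i_1}),\dots,\mu(y_{i_e})\}\bigr)
=\sum_{\varepsilon\in\{-1,1\}^e}\mathbf{c}_\varphi(\varepsilon_1y_{i_1}+\dots+\varepsilon_ey_{i_e}+y_{b+1}).
\]
Each argument on the right is a signed sum of $2e+2$ elements of $H$ whose signs are determined by $\varepsilon$. So the right-hand side does not depend on $i_1,\dots,i_e$, and $Y$ is homogeneous. This proves the inequality, and the argument can be carried out in $\PA$.

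For the converse, fix $n$. The theory $\mathrm{ACA}_0$ proves that $\Sg(m,n,c)$ exists for all $m,c$, by the infinite Ramsey theorem for $n$-element sets with $c^{2^n}$ colors and K\"onig's lemma. By conservativity, so does $\PA$. The construction of these proofs from $n$ is formalizable in $\PA$. Hence uniform $\Sigma_1$-reflection implies that $\Sg$ is total, and Theorem \ref{phthm} applies.
\end{proof}

\section{Unsigned Spencer Numbers}

In this section $k=0$. The upper bound follows the construction of Mohsenipour and Shelah \cite{ms}. They make copies of the last set in a monochromatic sequence, and we make copies of every set.

Let $\mathrm{U}(n,c)$ be the least $t$ such that for every $c$-coloring of the nonempty subsets of $\{1,\dots,t\}$ there are $n$ disjoint nonempty sets all of whose nonempty unions have one color. Define $\mathrm{Hind}(n,c)$ in the same way, with successive sets in place of disjoint ones. Both functions are primitive recursive; see \cite{taylor81} and \cite[Proposition 2.19]{dk}. Given positive integers $r,m,c$, put
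\[
K=\mathrm{Hind}(r+1,c),\qquad q_0=m,\qquad
q_{i+1}=q_i+\mathrm{U}\bigl(2^{q_i},c^{2^{q_i+K}}\bigr).
\]

\begin{theorem}\label{upper}
$\Sp_{\omega\cdot r}(m,0,c)\leq2^{q_K}$.
\end{theorem}

\begin{proof}
Given a $c$-coloring of $\Z$, color a finite set $A$ by the color of $\exp_2(A)$. For $i=K-1,\dots,0$ in turn, choose disjoint nonempty sets $w_{i,s}\subseteq[q_i,q_{i+1})$, for $s<2^{q_i}$, with the following property. For all $A\subseteq[0,q_i)$ and $B\subseteq\{i+1,\dots,K-1\}$, the color of
\begin{equation}\label{replace}
A\cup u\cup\bigcup_{j\in B}w_{j,0}
\end{equation}
is the same for all nonempty unions $u$ of the sets $w_{i,s}$. This is possible because there are at most $2^{q_i+K}$ pairs $(A,B)$.

By the choice of $K$, there are nonempty subsets $E_0<\dots<E_r$ of $\{0,\dots,K-1\}$ such that all nonempty unions of the sets $v_j=\bigcup_{i\in E_j}w_{i,0}$ have one color. Let
\[
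G_j=\Bigl\{\exp_2\Bigl(\bigcup_{i\in E_j}w_{i,s}\Bigr):s<2^{q_{\min E_j}}\Bigr\},
\qquad H=G_0\cup\dots\cup G_r\subseteq[m,2^{q_K}].
\]
Then $G_{j-1}<G_j$ and $|G_j|>\max G_{j-1}$. So the sets $\{\max G_{j-1}\}\cup(G_j\setminus\{\max G_j\})$, for $1\leq j\leq r$, show that $H$ is $\omega\cdot r$-large.

A member of $\sum H$ has the form $\exp_2(\bigcup_{i\in E}u_i)$, where $E$ is a nonempty union of the $E_j$ and each $u_i$ is a nonempty union of sets $w_{i,s}$. Replace each $u_i$ by $w_{i,0}$, in decreasing order of $i$. By (\ref{replace}) the color never changes, and we end with a union of the $v_j$. Thus $\sum H$ is monochromatic.
\end{proof}

For the lower bound we use descending sequences of ordinals, as in \cite{ks}. Fix $d\geq1$ and $m\geq20$. Let
\[
\alpha_m=\omega^{\omega^{d-1}},\qquad \alpha_{u+1}=\alpha_u[u],\qquad L=h_{\alpha_m}(m).
\]
Then $\alpha_m>\alpha_{m+1}>\dots>\alpha_L=0$. Identify the ordinals below $\omega^d$ with $\N^d$, ordered lexicographically. By induction, the Cantor normal form of $\alpha_u$ has at most $u^2$ terms $\omega^\beta$, counted with multiplicity, and all coordinates of their exponents are at most $u$.

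For $m\leq u<v\leq L$, let $\delta(u,v)$ be the greatest $\beta$ such that $\omega^\beta$ has different coefficients in $\alpha_u$ and $\alpha_v$. This coefficient is larger in $\alpha_u$. It follows that
\begin{equation}\label{ultra}
\delta(u,v)=\max_{u\leq t<v}\delta(t,t+1).
\end{equation}
Call $t\in[u,L)$ a \emph{$u$-record} if $\delta(t,t+1)=\delta(u,t+1)$. From $u$ up to the last $u$-record with value $\beta$, the coefficient of $\omega^\beta$ never increases, and it drops at each such record. So the number of $u$-records with value $\beta$ is at most the coefficient of $\omega^\beta$ in $\alpha_u$. In total there are at most $u^2$ $u$-records.

For $0\leq j\leq d$, let $\beta|j$ be the vector of the first $j$ coordinates of $\beta$, and put $\delta_j(u,v)=\delta(u,v)|j$. Then (\ref{ultra}) also holds for $\delta_j$. To a set $A=\{u_0<\dots<u_s\}\subseteq[m,L]$ we assign the word
\[
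w_j(A)=\bigl(\delta_j(u_0,u_1),\dots,\delta_j(u_{s-1},u_s)\bigr).
\]
Call an entry of a word \emph{old} if an equal entry occurs earlier with no larger entry between the two. Otherwise call it \emph{new}. Let $\nu_j(A)$ be the number of new entries of $w_j(A)$, with $\nu_j(\emptyset)=0$. For nonempty $A<B$ put
\[
\Delta_j(A,B)=\nu_j(A\cup B)-\nu_j(A)-\nu_j(B).
\]

The word $w_j(A\cup B)$ consists of $w_j(A)$, the \emph{middle entry} $\gamma=\delta_j(\max A,\min B)$, and $w_j(B)$. Suppose that no entry of $w_j(B)$ exceeds $\gamma$. Then the only entry of $w_j(A)$ or $w_j(B)$ whose status changes in the longer word is the first occurrence of $\gamma$ in $w_j(B)$, if there is one. So in this case
\begin{equation}\label{defect}
\Delta_j(A,B)=[\text{the middle entry is new}]-[\gamma\text{ occurs in }w_j(B)],
\end{equation}
where a bracket is $1$ if the statement inside it holds and $0$ otherwise.

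\begin{theorem}\label{lower}
For $d\geq1$ and $m\geq20$ we have
\[
\Sp_{\omega^2}(5^m,0,4\cdot3^d)>h_{\omega^{\omega^{d-1}}}(m).
\]
\end{theorem}

\begin{proof}
Color $z\neq0$ by its lowest nonzero digit together with the residues modulo $3$ of $\nu_j(\supp(z)\cap[m,L])$, for $1\leq j\leq d$. Color $0$ arbitrarily. Suppose that $H\subseteq[5^m,L]$ is $\omega^2$-large and that $\sum H$ is monochromatic.

The function $\lambda$ is injective on $H$. Indeed, if two elements had the same $\lambda$ and the same lowest nonzero digit $\tau$, then the lowest nonzero digit of their sum would be congruent to $2\tau\not\equiv\tau\pmod5$.

Let $a=x_0=\min H$, and let $H_1<\dots<H_a$ be $\omega$-large subsets of $H\setminus\{a\}$. If $x_{i-1}<\min H_i$, then $|H_i|\geq\mu(x_{i-1})+2$, so some $x_i\in H_i$ satisfies $x_{i-1}\prec x_i$. In this way we obtain nonempty sets $A_i=\supp(x_i)\cap[m,L]$ with $A_0<\dots<A_a$. Unions of the $A_i$ correspond to sums of the $x_i$. Hence, for $1\leq j\leq d$,
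\begin{equation}\label{constant}
\Delta_j(A,B)\bmod3\ \text{ is the same for all nonempty unions $A<B$ of the $A_i$.}
\end{equation}

Put $u=\max A_0=\mu(a)\geq20$. Then
\[
a>5^u/2\geq(u^2+1)\cdot2\cdot3^{u+1}.
\]
So among $A_1,\dots,A_a$ there are $u^2+1$ disjoint runs, each of $2\cdot3^{u+1}$ consecutive sets. One of these runs, say $\mathcal R$, spans an interval $[v,v']$ containing no $u$-record. Let $\beta=\delta(u,v)$. This is an exponent of $\alpha_u$, so its coordinates are at most $u$. By (\ref{ultra}) and the absence of records, $\delta(t,t+1)<\beta$ for $v\leq t<v'$. Thus every union $B$ of at least two sets from $\mathcal R$ satisfies
\begin{equation}\label{below}
\delta(u,\min B)=\beta,\qquad\delta(\min B,\max B)<\beta.
\end{equation}
We show by induction on $j\leq d$ that every such $B$ satisfies
\begin{equation}\label{agree}
\delta_j(\min B,\max B)=\beta|j.
\end{equation}
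For $j=d$ this contradicts (\ref{below}) and finishes the proof.

The case $j=0$ is trivial. Assume (\ref{agree}) for $j-1$. For a subrun $\mathcal I$ of $\mathcal R$ with at least two sets, let $f(\mathcal I)=\delta_j(\min\bigcup\mathcal I,\max\bigcup\mathcal I)$. This vector begins with $\beta|(j-1)$, and by (\ref{below}) its last coordinate lies in $[0,u]$. Also $f$ does not increase when we pass to a subrun.

Start with $\mathcal R$, cut the current run into three equal parts, and pass to a part with smaller $f$ whenever there is one. This can happen at most $u$ times. We stop at a run $\mathcal I$ whose three parts $\mathcal I_1,\mathcal I_2,\mathcal I_3$, in increasing order, each have at least two sets and satisfy
\[
f(\mathcal I_1)=f(\mathcal I_2)=f(\mathcal I_3)=f(\mathcal I).
\]
Call this value $\gamma$, and put $A'=\bigcup\mathcal I_1$ and $B'=\bigcup\mathcal I_3$. By (\ref{ultra}), both $w_j(A')$ and $w_j(B')$ have greatest entry $\gamma$. The middle entry lies between $f(\mathcal I_2)$ and $f(\mathcal I)$, so it equals $\gamma$ and is old. Hence $\Delta_j(A',B')=-1$ by (\ref{defect}).

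Now let $B$ be any union of at least two sets from $\mathcal R$. By (\ref{constant}) we have $\Delta_j(A_0,B)\equiv-1\pmod3$. By (\ref{below}), formula (\ref{defect}) applies to $(A_0,B)$ with middle entry $\beta|j$. It follows that $\beta|j$ occurs in $w_j(B)$, and it is the greatest entry there. This is (\ref{agree}) for $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
The first assertion follows from Theorem \ref{upper} by bounded search. Suppose that $\Sp_{\omega^2}(m,0,c)\leq f(m,c)$ for a multiply recursive $f$. By Theorem \ref{lower}, the multiply recursive function $f(5^m,m)$ then eventually dominates every $h_{\omega^{\omega^d}}$, contrary to Theorem \ref{hardy}. The same theorem now shows that $\mathrm{I}\Sigma_2$ does not prove totality.
\end{proof}

\end{document}
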